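\documentclass{amsart}
\usepackage{amssymb}

\title[Modular differential forms exact modulo primes]
{Modular differential forms which are exact modulo primes \\
--- a sharp bound for the first obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{eg}[thm]{Example}
\newtheorem{q}[thm]{Question}
\newtheorem{assump}[thm]{Assumption}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Qb}{\overline{\mathbf Q}}

\begin{document}

\begin{abstract}
We ask how many primes are needed to detect that a differential form of
higher degree is not exact.
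We answer this for regular forms of top degree on open Kuga--Sato varieties,
that is, for weakly holomorphic modular forms of any level and any weight
$k\geqslant 2$.
We attach to a de Rham class a local obstruction to exactness at each prime.
We show that the height of a non-zero class plus the sum of its obstructions
up to $x$ is at least $cx-C$, uniformly for all classes over $\Qb$.
It follows that a non-zero class of height $h$ over a given number field
is obstructed at a prime of size $O(h+1)$.
This order of magnitude is best possible.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
The purpose of this paper is to prove a local-global principle for the
exactness of modular differential forms, with the best possible dependence
on the height of the form.

Let $\omega$ be a rational $1$-form on a curve over a number field.
If $\omega$ is exact modulo almost all primes, then it is exact.
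This case of Grothendieck's $p$-curvature conjecture comes from the work of
D.~and G.~Chudnovsky \cite{CC}, Andr\'e \cite{A2} and Bost \cite{Bo}.
Their proofs use the uniformization of a commutative algebraic group by a
vector space.
For a form of higher degree there is in general no such group.
The corresponding question, which belongs to the study of the conjugate
filtration by Katz \cite{K} and Ogus \cite{O}, is open in general.

On Kuga--Sato varieties the question becomes very concrete.
A regular form of top degree is a weakly holomorphic modular form
$g=\sum a_nq^n$ of weight $k$, and its exactness modulo $p$ gives
\begin{equation}\label{cong}
a_{pn}\equiv 0 \pmod p\qquad\text{for all } n\in\Z .
\end{equation}
Put $\theta=q\frac{d}{dq}$.
The forms $\theta^{k-1}\phi$, where $\phi$ has weight $2-k$,
satisfy \eqref{cong} for an obvious reason.
The quotient by these forms is a finite dimensional de Rham cohomology group
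(see \cite{BH}, \cite{KS}).
Already for level $1$ and weight $12$ it contains, for every $x$,
a primitive integral class which satisfies \eqref{cong} for all
$p\leqslant x$.
So no finite set of primes detects all classes, and there are two problems.
Is every non-zero class detected by infinitely many primes?
How large can the first such prime be, compared with the height of the class?
We will solve both.

Forms with $n\mid a_n$ were called {\sf magnetic} after Broadhurst and
Zudilin \cite{BZ}.
Examples with poles in the upper half plane are given in \cite{PZ}, and our
first problem asks in particular whether such poles are necessary.
For some finite periods of mixed Tate type, non-vanishing at infinitely many
primes was recently proved by Matsusaka \cite{M} and Bachmann \cite{Ba}.
Their arguments rest on a numerical inequality for a determinant adapted to
each value.
Our argument needs no such inequality, and for this reason it applies to all
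weights and levels.

The paper is arranged in the following way.
In \S\ref{review} we recall the known results which will be used.

In \S\ref{results} we fix integral forms $g_1,\dots,g_s$ with independent
classes and put $g_u=u_1g_1+\cdots+u_sg_s$.
We introduce in \S\ref{local} the {\sf total obstruction} $\delta(u,x)$.
For a primitive $u\in\Z^s$, it is the sum of $\log p$ over the primes
$p\leqslant x$ at which \eqref{cong} fails for $g_u$.
Let $h(u)$ be the projective logarithmic height.
Our main result, stated in \S\ref{statements}, is the following.\\
{\bf Theorem \ref{main}.}
{\it There are $c>0$ and $C$ such that $h(u)+\delta(u,x)\geqslant cx-C$
for all non-zero $u\in\Qb^s$ and all $x\geqslant 2$.}\\
The constants depend neither on the class nor on its field of definition.
This uniformity gives the answer to the second problem.\\
{\bf Theorem \ref{least}.}
{\it If $u\neq0$ is defined over a number field $K$ of discriminant $d_K$,
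then $g_u$ is obstructed at some prime
$p\leqslant C'(h(u)+\log|d_K|+1)$.}\\
{\bf Theorem \ref{sharp}.}
{\it The linear dependence on $h(u)$ cannot be improved,
even for level $1$, weight $12$ and $K=\Q$.}\\
The first problem is answered by letting $x$ tend to infinity.\\
{\bf Theorem \ref{quali}.}
{\it A weakly holomorphic form of weight $k\geqslant2$ with coefficients in a
number field is either of the form $\theta^{k-1}\phi$ or is obstructed at a
set of primes of lower density at least $c_0$.
Here $c_0>0$ depends only on the weight and the level.}\\
Corollary \ref{KS} translates this into the language of Kuga--Sato varieties.
We prove nothing about other varieties, and our constant $c$ is very small.

In \S\ref{proofs} we study the primitive $F=\sum a_nq^n/n$ and prove these
theorems.
The points $(\sqrt{-2}+b)/(b^2+2)$ $(b\in\Z)$ lie in a single orbit of
$SL_2(\Z)$.
From this we obtain in \S\ref{vanish} arbitrarily many linear combinations of
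translates of $F$ which vanish at $\sqrt{-2}$.
Their Taylor coefficients at that point involve only a bounded number of
transcendental constants.
Nevertheless the functions are algebraically independent (\S\ref{indep}).
So a polynomial in them has a zero of very high order at $\sqrt{-2}$,
and one polynomial works for all classes at once (\S\ref{aux}).
In \S\ref{end} we apply the product formula to its first Fourier coefficient.

Several ingredients come from earlier work.
The use of integral $q$-expansions on the whole unit disk, after
multiplication by a power of $\Delta$, is due to Barr\'e-Sirieix, Diaz,
Gramain and Philibert \cite{BDGP} and was developed by Nesterenko \cite{N}.
The use of $G$-function expansions at a CM point together with the modular
uniformization follows Andr\'e \cite{A1}.
Producing many functions with small denominators from one hypothetical
function by rescaling the variable is an idea of Calegari, Dimitrov and Tang
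\cite{CDT}.

\section{Review of known results}\label{review}
We recall the cohomology classes of modular forms in \S\ref{forms},
and some tools of Diophantine approximation in \S\ref{tools}.

\subsection{Weakly holomorphic modular forms and their classes}\label{forms}
Let $\mathfrak H$ be the upper half plane, $q=e^{2\pi iz}$ and
$\theta=q\frac{d}{dq}=\frac1{2\pi i}\frac{d}{dz}$.
We use the usual symbols $E_4$, $\Delta$ and $j=E_4^3/\Delta$.
Throughout the paper $k\geqslant2$ and $N\geqslant1$ are fixed.

\begin{nota}
For a congruence subgroup $\Gamma$, let $M^!_w(\Gamma)$ be the space of
modular forms of weight $w$ which are holomorphic on $\mathfrak H$ and
meromorphic at the cusps.
Put $M^!_w=M^!_w(\Gamma_1(N))$.
This space is the union of the $\Delta^{-n}M_{w+12n}(\Gamma_1(N))$,
so it is spanned by forms whose $q$-expansions lie in $\Z((q))$.
By Bol's identity, $\theta^{k-1}M^!_{2-k}\subset M^!_k$.
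\end{nota}

Let $V$ be the space of homogeneous polynomials of degree $k-2$ in $\C[X,Y]$.
A matrix
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
acts on it by $(\gamma R)(X,Y)=R(aX+cY,bX+dY)$.
For $g\in M^!_k(\Gamma)$, the $V$-valued $1$-form
\[
\eta_g=g(z)(zX+Y)^{k-2}dz
\]
is $\Gamma$-equivariant.
If $I$ is a primitive of $\eta_g$, then
$\gamma\mapsto I(\gamma z)-\gamma I(z)$ is a cocycle.

\begin{defn}
The {\sf class} $[g]\in H^1(\Gamma,V)$ of $g$ is the class of this cocycle.
\end{defn}

\begin{lem}\label{bol}
If $g\in M^!_k$ and $[g]=0$, then $g\in\theta^{k-1}M^!_{2-k}$.
In particular $M^!_k/\theta^{k-1}M^!_{2-k}$ is finite dimensional.
\end{lem}

\begin{proof}
We can choose $I$ to be equivariant.
Then $\phi(z)=I(z)(1,-z)$ is holomorphic and has weight $2-k$, and
$\phi^{(k-1)}=(-1)^k(k-2)!\,g$.
By Bol's identity the same relation holds between the expansions at each
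cusp. Hence $\phi$ is meromorphic there.
\end{proof}

The converse of the first assertion is also true and well known
(see \cite{KS}).

\begin{prop}[Eichler--Shimura isomorphism; see \cite{H} Ch.~6]\label{ES}
For every congruence subgroup $\Gamma$, the map
$(f,f')\mapsto [f]+\overline{[f']}$ is a bijection from
$M_k(\Gamma)\times S_k(\Gamma)$ to $H^1(\Gamma,V)$.
\end{prop}

\subsection{$G$-functions, Shidlovskii's lemma and Siegel's lemma}\label{tools}

\begin{nota}
Let $\mathcal G$ be the set of series $\sum b_nt^n$ with coefficients in a
number field, for which there is a constant $C$ with the following property.
For every $n$, all conjugates of $b_n$ have absolute value at most $C^{n+1}$,
and $b_0,\dots,b_n$ have a common denominator at most $C^{n+1}$.
\end{nota}

The set $\mathcal G$ is a ring and is stable under $\int_0^t$.
By Eisenstein's theorem, it contains every element of $\C[[t]]$ which is
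algebraic over $\Qb(t)$.

\begin{prop}[\cite{DGS} Ch.~VIII]\label{Gop}
Consider the Gauss hypergeometric equation with parameters
$(\frac1{12},\frac5{12};1)$.
At every algebraic point other than $0$ and $1$, it has a basis of solutions
whose Taylor series lie in $\mathcal G$.
\end{prop}

This is a special case of the theorem of the Chudnovskys that the minimal
equation of a $G$-function satisfies Galochkin's condition.

\begin{prop}[Shidlovskii's lemma; \cite{S} Ch.~3]\label{shid}
Let $\mathcal V$ be a $\C(y)$-vector space of finite dimension $\rho$ which
consists of meromorphic germs at $y=0$ and is stable under $d/dy$.
Let $\psi_1,\dots,\psi_l\in\mathcal V$.
Then there is a constant $C$ such that, for polynomials
$A_1,\dots,A_l\in\C[y]$ of degree at most $n$, the germ
$A_1\psi_1+\cdots+A_l\psi_l$ is either zero or has order at most $\rho n+C$
at $y=0$.
\end{prop}

Usually it is stated for a basis of $\mathcal V$ consisting of holomorphic
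germs.
The form above follows by writing the $\psi$'s in such a basis and clearing
denominators.

\begin{prop}[Siegel's lemma; \cite{S} Ch.~3]\label{siegel}
A system of $E$ homogeneous linear equations in $U>E$ unknowns, with integer
coefficients of absolute value at most $A$ $(A\geqslant1)$, has a non-zero
integer solution with entries of absolute value at most $2(UA)^{E/(U-E)}$.
\end{prop}

\section{Exactness modulo primes}\label{results}
We define the obstructions in \S\ref{local} and state the main results in
\S\ref{statements}.
Their proofs are postponed to \S\ref{end}.

\subsection{Local obstructions}\label{local}

\begin{nota}\label{family}
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item
Fix $g_1,\dots,g_s\in M^!_k\cap\Z((q))$ which are linearly independent over
$\C$ modulo $\theta^{k-1}M^!_{2-k}$.
For $u=(u_1,\dots,u_s)$, put
\[
g_u=\sum_{\nu=1}^su_\nu g_\nu=\sum_n a_n(u)q^n .
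\]
Each $a_n$ is a linear form in $u$ with integer coefficients.
\item
For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the standard
absolute value of $\Q_v$, and put $n_v=[K_v:\Q_v]/[K:\Q]$.
For a non-zero $u\in K^s$, put $\|u\|_v=\max_\nu|u_\nu|_v$ and
$h(u)=\sum_vn_v\log\|u\|_v$.
\end{enumerate}
\end{nota}

\begin{defn}\label{obs}
Let $u\in K^s$ be non-zero and let $v$ lie above a prime $p$.
The {\sf local obstruction} at $v$ is
\[
\delta_v(u)=\log\max\Bigl\{1,\ p\cdot\sup_{n\in\Z}
\frac{|a_{pn}(u)|_v}{\|u\|_v}\Bigr\}\in[0,\log p],
\]
and the {\sf total obstruction} up to $x$ is
\[
\delta(u,x)=\sum_{p\leqslant x}\ \sum_{v\mid p}n_v\,\delta_v(u).
\]
We say that $g_u$ is {\sf obstructed} at $p$ if $|a_{pn}(u)|_v=\|u\|_v$ for
some $v\mid p$ and some $n\in\Z$.
\end{defn}

Both $h(u)$ and $\delta(u,x)$ are unchanged if we enlarge $K$ or multiply $u$
by a non-zero scalar.
The geometric meaning of these notions is as follows.

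\begin{nota}\label{kuga}
Suppose $N\geqslant5$.
Let $Y_1(N)$ be the curve over $\Z[1/N]$ which classifies elliptic curves with
an embedding of $\mu_N$.
The {\sf open Kuga--Sato variety} $Z$ is the $(k-2)$-fold fiber power of the
universal elliptic curve over $Y_1(N)$.
By the Kodaira--Spencer isomorphism, the regular $(k-1)$-forms on $Z_K$
correspond to the forms $g\in M^!_k$ with coefficients in $K$.
Over the Tate curve, the form which corresponds to $g$ is
\[
\omega_g=g(q)\,\frac{dq}q\wedge\frac{dw_1}{w_1}\wedge\cdots\wedge
\frac{dw_{k-2}}{w_{k-2}} .
\]
\end{nota}

\begin{lem}\label{cartier}
Let $g=\sum a_nq^n$ be as in Notation \ref{kuga}.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
Let $v\mid p$ with $p\nmid N$, and let $g$ be $v$-integral.
If the reduction of $\omega_g$ modulo $v$ is the differential of a rational
form, then $a_{pn}\equiv0\pmod v$ for all $n$.
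\item
If $g\in\theta^{k-1}M^!_{2-k}$, then $\omega_g$ is the differential of a
rational form on $Z_K$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\kappa$ be the residue field.
Expansion along the origin of the Tate curve embeds the function field of
$Z_\kappa$ into $\kappa((q))((w_1-1))\cdots((w_{k-2}-1))$.
The monomials in $q,w_1,\dots,w_{k-2}$ with exponents in $[0,p-1]$ form a basis
of this field over its subfield of $p$-th powers.
If $f\cdot\frac{dq}q\wedge\frac{dw_1}{w_1}\wedge\cdots$ is exact, then the
component of $f$ along the monomial $1$ is zero.
For $f=g$ this component is $\sum a_{pn}q^{pn}$.

(b) The class of $\omega_g$ in $H^{k-1}(Z(\C),\C)$ is, up to a constant, the
image of $[g]$ under the map $H^1(\Gamma_1(N),V)\to H^{k-1}(Z(\C),\C)$ given
by the Leray spectral sequence (see \cite{D}).
It vanishes because $[g]=0$.
By the algebraic de Rham theorem, $\omega_g$ is exact on every affine open
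subset of $Z_K$.
\end{proof}

\subsection{Main results}\label{statements}

\begin{thm}\label{main}
There are constants $c>0$ and $C$, depending only on $g_1,\dots,g_s$, such that
\[
h(u)+\delta(u,x)\geqslant cx-C
\]
for all non-zero $u\in\Qb^s$ and all $x\geqslant2$.
\end{thm}

\begin{thm}\label{least}
There is a constant $C'$, depending only on $g_1,\dots,g_s$, with the following
property.
Let $K$ be a number field of discriminant $d_K$ and let $u\in K^s$ be non-zero.
If
\[
x\geqslant C'\bigl(h(u)+\log|d_K|+1\bigr),
\]
then $g_u$ is obstructed at no fewer than $cx/(2\log x)$ primes $p\leqslant x$.
\end{thm}

\begin{eg}\label{delta}
Take $N=1$ and $k=12$.
Let $g_1=\Delta=\sum\tau(n)q^n$, and let $g_2=\sum\tau'(n)q^n$ be the unique
element of $\Delta\cdot\Z[j]$ of the shape $q^{-1}+O(q^2)$.
A non-zero element of $M^!_{-10}$ has a pole of order at least $2$, because
$M_2(SL_2(\Z))=0$.
Thus $g_1$ and $g_2$ satisfy the condition of Notation \ref{family}.

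Let $u=(u_1,u_2)$ be a pair of coprime integers.
The Hecke image $T_pg_u$ lies in $\Delta\cdot\Z[j]$ and is congruent to
$\sum a_{pn}(u)q^n$ modulo $p$.
Since $a_{pn}(u)=0$ for $n\leqslant0$, it is congruent to $a_p(u)\Delta$.
Therefore $g_u$ is obstructed at $p$ if and only if
\begin{equation}\label{tau}
u_1\tau(p)+u_2\tau'(p)\not\equiv0\pmod p .
\end{equation}
By Theorem \ref{least}, this holds for a fixed positive proportion of the
primes $p\leqslant x$, for every coprime pair with
$\log\max(|u_1|,|u_2|)\leqslant x/C'-1$.
\end{eg}

\begin{thm}\label{sharp}
In Example \ref{delta}, for every $x\geqslant2$ there is a coprime pair $u$ with
\[
h(u)\leqslant\sum_{p\leqslant x}\log p=(1+o(1))x
\]
such that $g_u$ is obstructed at no prime $p\leqslant x$.
\end{thm}

For a single form, with poles of any order at the cusps, we get the following.

\begin{thm}\label{quali}
There is $c_0=c_0(k,N)>0$ with the following property.
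Let $g=\sum a_nq^n\in M^!_k$ have coefficients in a number field, and suppose
that $g\notin\theta^{k-1}M^!_{2-k}$.
Then the primes $p$ such that $a_{pn}\not\equiv0\pmod v$ for some $v\mid p$ and
some $n\in\Z$ have lower density at least $c_0$.
\end{thm}

\begin{cor}\label{KS}
Let $\omega$ be a regular form of top degree on the open Kuga--Sato variety
$Z_K$.
Suppose that, for a set of primes $p$ of upper density greater than $1-c_0$,
its reduction at every $v\mid p$ is the differential of a rational form.
Then $\omega$ is the differential of a rational form.
\end{cor}

\begin{rem}
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item
One cannot expect $c_0>1/2$ in general.
A newform with complex multiplication satisfies \eqref{cong} at almost all
inert primes.
\item
Theorem \ref{quali} becomes false if we allow poles in $\mathfrak H$.
The form $\Delta/E_4^2$ of weight $4$ satisfies \eqref{cong} for all $p$ by
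\cite{PZ}.
Its poles are double, so it is not the third derivative of a meromorphic
function.
\end{enumerate}
\end{rem}

\begin{q}
What is the best value of $c$ in Theorem \ref{main} for the forms of
Example \ref{delta}?
\end{q}

\section{Primitives of modular forms}\label{proofs}
We construct functions $\Phi_{u,1},\dots,\Phi_{u,m}$ in \S\ref{vanish} and
show their algebraic independence in \S\ref{indep}.
We build the auxiliary function in \S\ref{aux} and prove the main results in
\S\ref{end}.

\begin{assump}\label{zero}
Until the end of \S\ref{aux}, we suppose that $g_1,\dots,g_s$ have constant
term zero.
\end{assump}

\subsection{Primitives which vanish at $\sqrt{-2}$}\label{vanish}

\begin{nota}\label{Phi}
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item
Put $z_0=\sqrt{-2}$, so that $j(z_0)=8000$.
The function $t=1/j-1/8000$ is a local parameter on $\mathfrak H$ at $z_0$.
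\item
Put $r=s(k-1)$ and $m=r+3$.
For $1\leqslant b\leqslant m+k$, put
\[
\ell_b=N^2b^2+2,\qquad \alpha_b(z)=\frac{z+Nb}{\ell_b}.
\]
Put also $L=\ell_1\cdots\ell_{m+k}$, $\zeta=e^{2\pi i/L}$ and
$Q=e^{2\pi iz/L}$.
\item
For $u\in\C^s$ and $1\leqslant\mu\leqslant m$, put
\[
F_u=\sum_{n\neq0}\frac{a_n(u)}nq^n,\qquad
\Phi_{u,\mu}(z)=\sum_{l=0}^k(-1)^l\binom kl
F_u\bigl(\alpha_{\mu+l}(z)\bigr),
\]
and $f_{u,\mu}=\theta\Phi_{u,\mu}$.
When $u$ is the $\nu$-th unit vector, we write $\Phi_{\nu,\mu}$ and
$f_{\nu,\mu}$.
\end{enumerate}
\end{nota}

Since $\theta F_u=g_u$, we have
\begin{equation}\label{f}
f_{u,\mu}=\sum_{l=0}^k(-1)^l\binom kl\,\ell_{\mu+l}^{-1}\;
g_u\circ\alpha_{\mu+l}\ \in M^!_k(\Gamma(NL)).
\end{equation}
Each $\Phi_{u,\mu}$ is a Laurent series in $Q$ which converges for $0<|Q|<1$.
Its coefficient at $Q^a$ is a $\Z[\zeta]$-linear combination of the numbers
$a_n(u)/n$ with $0<|n|\leqslant|a|$.

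\begin{lem}\label{value}
$\Phi_{u,\mu}(z_0)=0$ for all $u$ and $\mu$.
\end{lem}

\begin{proof}
From $(Nb+z_0)(Nb-z_0)=\ell_b$ we get $\alpha_b(z_0)=-1/(z_0-Nb)$.
For $b\in\Z$, put $\psi(b)=F_u(-1/(z_0-Nb))$.
The function $\tilde g(w)=w^{-k}g_u(-1/w)$ has period $N$, and
\[
\frac{d}{dw}F_u(-1/w)=2\pi i\,w^{k-2}\tilde g(w).
\]
Hence
\[
\psi(b)-\psi(b+1)=2\pi i\int_{z_0-N}^{z_0}(w-Nb)^{k-2}\,\tilde g(w)\,dw .
\]
The right hand side is a polynomial in $b$ of degree at most $k-2$.
So $\psi$ is a polynomial of degree at most $k-1$, and its $k$-th difference
is zero.
\end{proof}

\begin{prop}\label{taylor}
There are series $G_{\mu,\lambda}\in\mathcal G$
$(1\leqslant\mu\leqslant m,\ 1\leqslant\lambda\leqslant r)$ with the following
property.
For every $u\in\C^s$ there is $w\in\C^r$ such that, near $z_0$,
\[
\Phi_{u,\mu}=\sum_{\lambda=1}^rw_\lambda\,G_{\mu,\lambda}(t)
\qquad(1\leqslant\mu\leqslant m).
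\]
Moreover each $\Phi_{\nu,\mu}$, as a function of $j$, satisfies a non-trivial
homogeneous linear differential equation over $\C(j)$.
\end{prop}

\begin{proof}
Let $e$ be a branch of $E_4^{1/4}$ near $z_0$.
By Fricke's identity
$E_4^{1/4}={}_2F_1(\frac1{12},\frac5{12};1;1728/j)$ (see \cite{Z} \S5.4) and
Proposition \ref{Gop}, we can write $e=\xi_1e_1(t)+\xi_2e_2(t)$ with
$\xi_1,\xi_2\in\C$ and $e_1,e_2\in\mathcal G$.
We have
\begin{equation}\label{deriv}
\frac{d\Phi_{\nu,\mu}}{dt}=R_{\nu,\mu}\,e^{k-2},\qquad\text{where}\quad
R_{\nu,\mu}=\frac{f_{\nu,\mu}}{\theta(1/j)\,e^{k-2}} .
\end{equation}
The fourth power of $R_{\nu,\mu}$ is a modular function for $\Gamma(NL)$ with
algebraic Fourier coefficients.
Hence $R_{\nu,\mu}$ is algebraic over $\Qb(t)$.
It is holomorphic at $z_0$, so its Taylor series lies in $\mathcal G$.
By Lemma \ref{value} there is no constant of integration, and we get
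\[
\Phi_{u,\mu}=\sum_{\nu=1}^s\sum_{l=0}^{k-2}
u_\nu\,\xi_1^l\,\xi_2^{k-2-l}\cdot
\binom{k-2}l\int_0^tR_{\nu,\mu}\,e_1^l\,e_2^{k-2-l}\,dt .
\]
This is the required expression, with $\lambda$ running over the $r$ pairs
$(\nu,l)$.

The last assertion follows from \eqref{deriv}.
Indeed, the solutions of linear differential equations over $\C(t)$ include the
algebraic functions and are stable under products and primitives.
\end{proof}

\subsection{Algebraic independence}\label{indep}
In this subsection $u\in\C^s$ is non-zero and $\Gamma'=\Gamma(NL)$.

\begin{lem}\label{classes}
The classes $[f_{u,1}],\dots,[f_{u,m}]\in H^1(\Gamma',V)$ are linearly
independent.
\end{lem}

\begin{proof}
The system \eqref{f} is triangular.
So it suffices to show that the classes $[g_u\circ\alpha_b]$ are linearly
independent.
By Lemma \ref{bol}, $[g_u]\neq0$ in $H^1(\Gamma_1(N),V)$.
By Proposition \ref{ES}, we can write $[g_u]=[f]+\overline{[f']}$ with
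holomorphic modular forms $f$ and $f'$ for $\Gamma_1(N)$, not both zero.
This means that $\eta_{g_u}-\eta_f-\overline{\eta_{f'}}$ has a
$\Gamma_1(N)$-equivariant primitive $I$.

Regard $\alpha_b$ as the matrix
$\left(\begin{smallmatrix}1&Nb\\0&\ell_b\end{smallmatrix}\right)$.
For any $g$ we have
$\alpha_b^*\eta_g=\ell_b^{1-k}\,\alpha_b\cdot\eta_{g\circ\alpha_b}$.
Hence $\ell_b^{k-1}\alpha_b^{-1}\cdot I(\alpha_bz)$ is a $\Gamma'$-equivariant
primitive of
$\eta_{g_u\circ\alpha_b}-\eta_{f\circ\alpha_b}
-\overline{\eta_{f'\circ\alpha_b}}$.
Therefore
\[
[g_u\circ\alpha_b]=[f\circ\alpha_b]+\overline{[f'\circ\alpha_b]} .
\]
Suppose that $\sum_bc_b[g_u\circ\alpha_b]=0$ with some $c_b\neq0$.
Proposition \ref{ES} for $\Gamma'$ gives
\[
\sum_bc_b\,f\circ\alpha_b=0\qquad\text{and}\qquad
\sum_b\overline{c_b}\,f'\circ\alpha_b=0 .
\]
One of $f$ and $f'$ is non-zero, and it is non-constant because $k>0$.
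Let $n_0$ be the least positive exponent in its $q$-expansion, and let $b$ be
the largest index with $c_b\neq0$.
In the corresponding sum, the power $q^{n_0/\ell_b}$ occurs in exactly one
term.
This is a contradiction.
\end{proof}

\begin{prop}\label{alg}
The functions $j,\Phi_{u,1},\dots,\Phi_{u,m}$ are algebraically independent
over $\C$.
\end{prop}

\begin{proof}
Put $I_\mu(z)=2\pi i\int_{z_0}^z\eta_{f_{u,\mu}}$.
By Lemma \ref{value}, $\Phi_{u,\mu}(z)=I_\mu(z)(0,1)$.
For $\gamma\in\Gamma'$ we have
$I_\mu(\gamma z)=\gamma I_\mu(z)+c_\mu(\gamma)$,
where $c_\mu$ is a cocycle which represents $2\pi i[f_{u,\mu}]$.

We claim that the subgroup of the elements
$(c_1(\gamma),\dots,c_m(\gamma);\gamma)$ is Zariski dense in
$V^m\rtimes SL_2(\C)$.
Its closure $H$ maps onto $SL_2(\C)$.
The intersection $H\cap V^m$ is an $SL_2$-stable subspace.
Since $V$ is irreducible, it is $V\otimes W$ for a subspace $W\subset\C^m$.
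Suppose that a non-zero linear form $(\lambda_1,\dots,\lambda_m)$ vanishes on
$W$.
It maps $H$ onto a subgroup of $V\rtimes SL_2(\C)$ which is the graph of an
algebraic cocycle of $SL_2$.
Such a cocycle is a coboundary, by complete reducibility.
Then $\sum\lambda_\mu c_\mu$ is a coboundary, which contradicts
Lemma \ref{classes}.
Thus $W=\C^m$, and the claim follows.

Let $R$ be a polynomial with $R(j,\Phi_{u,1},\dots,\Phi_{u,m})=0$, and fix
$z\in\mathfrak H$.
Evaluating the relation at $\gamma z$, we see that
\[
R\Bigl(j(z),\,\bigl(\gamma I_1(z)+v_1\bigr)(0,1),\dots,
\bigl(\gamma I_m(z)+v_m\bigr)(0,1)\Bigr)=0
\]
for $(v_1,\dots,v_m;\gamma)$ in our subgroup.
By the claim, it holds on all of $V^m\rtimes SL_2(\C)$.
So $R(j(z),\cdot,\dots,\cdot)$ is the zero polynomial.
As $z$ is arbitrary, $R=0$.
\end{proof}

\subsection{The auxiliary function}\label{aux}
From now on, $C_1,C_2,\dots$ denote positive constants which depend only on
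$g_1,\dots,g_s$.
A further dependence on a parameter $J$ is always indicated.
No constant depends on $u$.

\begin{prop}\label{poly}
For all integers $J\geqslant C_1$ and $D\geqslant1$, there is a non-zero
polynomial $P\in\Z[X_0,X_1,\dots,X_m]$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item It has degree at most $D$ in $X_0$, and it is homogeneous of degree $J$
in $X_1,\dots,X_m$.
\item Its coefficients have absolute value at most $e^{C_2D}$.
\item For every $u\in\C^s$, the function
\[
\Psi_u=\Delta^D\,P(j,\Phi_{u,1},\dots,\Phi_{u,m})
\]
has a zero of order at least $JD$ at $z_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Treat $w_1,\dots,w_r$ as indeterminates.
By Proposition \ref{taylor}, property (c) follows from
\begin{equation}\label{system}
P\Bigl(\frac{8000}{1+8000t},\ \sum_\lambda w_\lambda G_{1,\lambda},\ \dots,\
\sum_\lambda w_\lambda G_{m,\lambda}\Bigr)\equiv0\pmod{t^{JD}} .
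\end{equation}
The number of unknown coefficients of $P$ is
\[
U=(D+1)\binom{J+m-1}{m-1}\geqslant\frac{DJ^{r+2}}{(m-1)!} .
\]
The left hand side of \eqref{system} is homogeneous of degree $J$ in $w$.
The coefficients of the $G_{\mu,\lambda}$ lie in a fixed number field $K_0$.
Using an integral basis of $K_0$, we turn \eqref{system} into
\[
E=[K_0:\Q]\cdot JD\cdot\binom{J+r-1}{r-1}\leqslant C_3DJ^r
\]
linear equations over $\Q$.

The first $JD$ coefficients of all the $G_{\mu,\lambda}$ have a common
denominator at most $e^{C_4JD}$, and their conjugates satisfy the same bound.
Multiply the equations by the $J$-th power of this denominator.
Then they have integer coefficients of absolute value at most $e^{C_5J^2D}$.
For $J$ large, $E/(U-E)\leqslant C_6J^{-2}$.
Proposition \ref{siegel} now gives a solution which satisfies (b).
\end{proof}

\begin{lem}\label{order}
Put $B=2L(J+1)^{C_7}$ for a suitable $C_7$.
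If $D\geqslant D_0(J)$, then for every non-zero $u\in\C^s$ the function $\Psi_u$
is non-zero, and its order at $Q=0$ is at most $BD$.
\end{lem}

\begin{proof}
It is non-zero by Proposition \ref{alg}.
The function $y=j^{-1/L}=Q+\cdots$ is a local parameter at $Q=0$.
By Proposition \ref{taylor}, the germs $\Phi_{\nu,\mu}$ and all their
derivatives with respect to $y$ span a $\C(y)$-vector space of finite
dimension.
Let $C_7$ be this dimension.
The products of $J$ elements of this space span a space $\mathcal V$ which is
stable under $d/dy$ and has dimension at most $(J+1)^{C_7}$.

We have
\[
\Psi_u=E_4^{3D}\cdot y^{LD}P(y^{-L},\Phi_{u,1},\dots,\Phi_{u,m}),
\]
and $E_4$ takes the value $1$ at $Q=0$.
The second factor is a linear combination of the monomials of degree $J$ in the
$\Phi_{\nu,\mu}$, with coefficients in $\C[y]$ of degree at most $LD$.
These monomials lie in $\mathcal V$ and depend neither on $u$ nor on $D$.
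By Proposition \ref{shid}, the order is at most $(J+1)^{C_7}LD+C(J)$.
\end{proof}

\begin{nota}\label{first}
Let $J\geqslant\max(C_1,2)$ and $D\geqslant D_0(J)$.
Let $K\subset\C$ be a number field which contains $\zeta$, and let $u\in K^s$ be
non-zero.
We write
\[
\Psi_u=\beta Q^M+(\text{higher terms}),\qquad \beta\in K^\times,\quad
M\leqslant BD .
\]
\end{nota}

The next two lemmas bound $\beta$ at all places of $K$.
In both we use that
$\Delta^Dj^l=E_4^{3l}\Delta^{D-l}\in\Z[[q]]$ for $0\leqslant l\leqslant D$.

\begin{lem}\label{arch}
For every embedding $\sigma:K\to\C$,
\[
\log|\sigma\beta|\leqslant J\log\|\sigma u\|+C_8D\log J+C_9(J),
\]
where $\|\cdot\|$ is the maximum norm.
If $\sigma\zeta=\zeta$, we may subtract $8JD/L$ from the right hand side.
\end{lem}

\begin{proof}
Let $\Psi^\sigma$ and $\Phi_\mu^\sigma$ be the Laurent series obtained by
applying $\sigma$ to the coefficients of $\Psi_u$ and $\Phi_{u,\mu}$.
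We work on the circle $|Q|=\varrho=e^{-1/B}$, where
$\operatorname{Im}z=L/(2\pi B)$.

On this circle $|E_4|^3$ and $|\Delta|$ are at most $C_{10}B^{12}$.
The series $\Phi^\sigma_\mu$ differs from $\Phi_{\sigma u,\mu}$ only by the
roots of unity which multiply its terms.
So absolute convergence gives
$|\Phi_\mu^\sigma|\leqslant C(J)\|\sigma u\|$.
We also have $\varrho^{-M}\leqslant e^D$ and
$\log B\leqslant C_{11}\log J$.
By Proposition \ref{poly}\,(a) and (b), it follows that
\[
\log\max_{|Q|=\varrho}|Q^{-M}\Psi^\sigma|\leqslant
J\log\|\sigma u\|+C_8D\log J+C_9(J).
\]
The function $Q^{-M}\Psi^\sigma$ is holomorphic on the unit disk, with value
$\sigma\beta$ at $0$.
The maximum principle gives the first assertion.

Suppose $\sigma\zeta=\zeta$.
Then $\Psi^\sigma=\Psi_{\sigma u}$, which has a zero of order at least $JD$ at
$Q_0=e^{-2\pi\sqrt2/L}$.
By Jensen's formula we gain the factor $(Q_0/\varrho)^{JD}$.
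Since $B\geqslant2L$ and $2\pi\sqrt2-\frac12>8$, we have
$Q_0/\varrho\leqslant e^{-8/L}$.
\end{proof}

\begin{lem}\label{finite}
If $D\geqslant D_1(J)$ and $x\geqslant2BD$, then
\[
\sum_{v\nmid\infty}n_v\log|\beta|_v\leqslant
J\Bigl(\sum_{v\nmid\infty}n_v\log\|u\|_v+\delta(u,x)+\sqrt x\log x\Bigr).
\]
\end{lem}

\begin{proof}
The $\Phi_{u,\mu}$ have poles of order at most $C_{12}$ at $Q=0$.
So $\beta$ involves only their coefficients at $Q^a$ with
$|a|\leqslant BD+C_{12}J$.
This bound is at most $x$ when $D\geqslant C_{12}J$.
Hence $\beta$ is a homogeneous polynomial of degree $J$, with coefficients in
$\Z[\zeta]$, in the numbers $a_n(u)/n$ with $0<|n|\leqslant x$.

For such $n$ and $v\mid p$, we have
\[
\Bigl|\frac{a_n(u)}n\Bigr|_v\leqslant
\begin{cases}
\|u\|_v & p>x,\\
e^{\delta_v(u)}\,\|u\|_v & \sqrt x<p\leqslant x,\\
x\,\|u\|_v & p\leqslant\sqrt x .
\end{cases}
\]
In the second case we used Definition \ref{obs} and the fact that $p^2\nmid n$.
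Summing the logarithms with the weights $n_v$, we get the lemma.
\end{proof}

\subsection{Proofs of main results}\label{end}

\begin{proof}[\bf Proof of Theorem \ref{main}]
First we keep Assumption \ref{zero}.
Fix $J\geqslant\max(C_1,2)$ so large that
\[
C_8\log J\leqslant 4J/L^2 .
\]
This also fixes $B$.
Since $h(u)$ and $\delta(u,x)$ are non-negative, we may suppose that $x$ is
larger than any given constant.
Put $D=\lfloor x/(2B)\rfloor$, and take $K$ and $\beta$ as in
Notation \ref{first}.

The embeddings of $K$ which fix $\zeta$ form a proportion
$1/[\Q(\zeta):\Q]\geqslant1/L$ of all embeddings.
By the product formula, Lemma \ref{arch} and Lemma \ref{finite},
\[
0\leqslant J\bigl(h(u)+\delta(u,x)+\sqrt x\log x\bigr)
+C_8D\log J+C_9(J)-\frac{8JD}{L^2}.
\]
Therefore
\[
h(u)+\delta(u,x)\geqslant\frac{4D}{L^2}-\sqrt x\log x-C_9(J).
\]
This gives the theorem with $c=1/(BL^2)$.

Now we drop Assumption \ref{zero}.
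Suppose first that $a_0(u)=0$.
The kernel of $a_0$ is a direct summand of $\Z^s$, and the forms given by a
basis of it satisfy Assumption \ref{zero}.
Writing $u$ in this basis changes neither $\|u\|_v$ at finite places nor
$\delta(u,x)$, and it changes $h(u)$ by a bounded amount.
So this case follows from the previous one.

Suppose finally that $a_0(u)\neq0$, and put
$\epsilon_v=\log(|a_0(u)|_v/\|u\|_v)$.
Then $\epsilon_v\leqslant0$ at finite places and $\epsilon_v\leqslant C_{13}$ at
infinite places.
The product formula says that $\sum_vn_v\epsilon_v=-h(u)$.
Since $\delta_v(u)\geqslant\log p+\epsilon_v$ for $v\mid p$, we get
\[
\delta(u,x)\geqslant\sum_{p\leqslant x}\log p-h(u)-C_{13}.
\]
Chebyshev's lower bound finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{least}]
Let $A$ be the number of primes $p\leqslant x$ at which $g_u$ is obstructed.
If $p\nmid d_K$ and $g_u$ is not obstructed at $p$, then
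$|a_{pn}(u)|_v\leqslant\|u\|_v/p$ for all $n$ and all $v\mid p$.
In that case $\delta_v(u)=0$.
Hence $\delta(u,x)\leqslant A\log x+\log|d_K|$, and Theorem \ref{main} gives
\[
A\log x\geqslant cx-C-h(u)-\log|d_K| .
\]
For a suitable $C'\geqslant2$, the right hand side is at least $cx/2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
For each $p\leqslant x$, choose a non-zero solution modulo $p$ of
$u_1\tau(p)+u_2\tau'(p)\equiv0$.
By the Chinese remainder theorem, these lift to one pair of integers in
$[0,\prod_{p\leqslant x}p)$.
Its greatest common divisor is prime to every $p\leqslant x$.
Dividing by it, we get a coprime pair for which \eqref{tau} fails at every
$p\leqslant x$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{quali}]
By Lemma \ref{bol}, we can choose $g_1,\dots,g_s$ to represent a basis of
$M^!_k/\theta^{k-1}M^!_{2-k}$.
Let $K$ contain the coefficients of $g$.
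Both $M^!_k$ and $M^!_{2-k}$ are spanned by forms in $\Z((q))$.
So we can write $g=g_u+\theta^{k-1}\phi$, where $u\in K^s$ is non-zero and
$\phi$ is a $K$-linear combination of such forms.
For almost all $v\mid p$, we have $\|u\|_v=1$ and $\phi$ is $v$-integral.
Then $a_{pn}\equiv a_{pn}(u)\pmod v$ for all $n$.
Theorem \ref{least} and the prime number theorem give the assertion with
$c_0=c/2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{KS}]
Write $\omega=\omega_g$.
By Lemma \ref{cartier}\,(a) and Theorem \ref{quali}, $g$ lies in
$\theta^{k-1}M^!_{2-k}$.
Lemma \ref{cartier}\,(b) gives the conclusion.
\end{proof}

\end{document}
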